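# Stability of triply nonlinear degenerate parabolic equations: a short proof by doubling on level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the continuous dependence theorem of Andreianov, Bendahmane, Karlsen and Ouaro. We disintegrate the joint Young measure of the solutions and their gradients along level sets, and compare it with itself. On a single level the diffusion term has a sign by monotonicity alone. No prior strong compactness and no uniqueness theorem is used. The proof also removes three hypotheses of the theorem and weakens a fourth.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain, $Q=(0,T)\times\Omega$ and $1<p<\infty$. Consider

$$\partial_t b(u)+\operatorname{div}F(u)-\operatorname{div}a(u,\nabla\phi(u))+\psi(u)=f\quad\text{in }Q,\tag{P}$$

with initial datum $u_0$ and zero Dirichlet datum. We assume:

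* **(A1)** $b,\psi,\phi:\mathbb R\to\mathbb R$ are continuous, nondecreasing and vanish at $0$, and $F=\tilde F(b,\psi,\phi)$ with $\tilde F:\mathbb R^3\to\mathbb R^N$ continuous.
* **(A2)** $a$ is continuous, $a(r,0)=0$, and $(a(r,\xi)-a(r,\eta))\cdot(\xi-\eta)\ge0$. For every $R$ and $|r|\le R$, we have $a(r,\xi)\cdot\xi\ge|\xi|^p/C_R$ and $|a(r,\xi)|\le C_R(1+|\xi|^{p-1})$.
* **(A3)** $\|u_0\|_\infty+\int_0^T\|f(t)\|_\infty\,dt\le C_0$.

### Entropy solutions

A *test function* is a nonnegative $\zeta\in C_c^\infty([0,T)\times\overline\Omega)$. It is *interior* if it vanishes near $[0,T)\times\partial\Omega$. Let $\mathcal T$ be the set of test functions vanishing near $t=0$. The letter $\tau$ denotes a test function depending only on $t$.

Write $z=(t,x)$, $D=(\partial_t,\nabla)$, $s^+(y)=1_{y>0}$ and $s^-(y)=-1_{y<0}$. Define the following functions of $(z,r,\xi)\in Q\times\mathbb R\times\mathbb R^N$:

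$$H(r)=(b(r),F(r)),\qquad A=a(r,\xi),\qquad \Phi=H(r)-(0,A),$$

$$g=f(z)-\psi(r),\qquad e_k(\zeta)=(\Phi-H(k))\cdot D\zeta+g\zeta .$$

For a measure $\mu$ in these variables and $k\in\mathbb R$, put

$$M^\pm(k,\zeta)=\int s^\pm(r-k)\,e_k(\zeta)\,d\mu+\int_\Omega(b(u_0)-b(k))^\pm\zeta(0,x)\,dx .$$

The entropy inequalities are

$$M^\pm(k,\zeta)\ge0\quad\text{whenever $\zeta$ is interior or }\pm k\ge0.\tag{E}$$

If $r$ is bounded on the support of $\mu$, then (E) with $|k|$ large gives the weak formulation of (P). In particular,

$$\int e_k(\zeta)\,d\mu=0\quad\text{for all $k$ and all interior }\zeta\in\mathcal T.\tag{W}$$

An *entropy solution* is a function $u\in L^\infty(Q)$ with $\phi(u)\in L^p(0,T;W_0^{1,p}(\Omega))$ such that $dz\otimes\delta_{(u,\nabla\phi(u))}$ satisfies (E). This is equivalent to Definition 2.2 of [1].

**Theorem.** *Let (P) and the problems $(P_n)$, with data $(b_n,\psi_n,\phi_n,a_n,\tilde F_n,u_0^n,f_n)$, satisfy (A1)–(A3) with the same constants. Suppose that:*

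* *$b_n,\psi_n,\phi_n\to b,\psi,\phi$ pointwise, and $a_n,\tilde F_n\to a,\tilde F$ locally uniformly.*
* *$b_n(u_0^n)\to b(u_0)$ in $L^1(\Omega)$ and $f_n\to f$ in $L^1(Q)$.*
* **(B)** *For each sign such that $b(\pm\infty)$ is finite, $\psi(\pm\infty)=\pm\infty$ and $\sup_n\|f_n^\pm\|_\infty<\infty$.*
* **(S)** *$(b+\psi)(r)=(b+\psi)(s)$ implies $\phi(r)=\phi(s)$.*

*Let $u_n$ be an entropy solution of $(P_n)$. Then $(u_n)$ is bounded in $L^\infty(Q)$, and each of its weak-$*$ cluster points $u$ is an entropy solution of (P). The whole sequences $b_n(u_n)$, $\psi_n(u_n)$, $\phi_n(u_n)$ converge in $L^1(Q)$ to $b(u)$, $\psi(u)$, $\phi(u)$.*

### Previous results

This contains Theorem 2.2 of Andreianov, Bendahmane, Karlsen and Ouaro [1], the central result of that paper. Their theorem has the following additional hypotheses:

* $(H_2)$ and $(H_3)$, which restrict the set where $\phi$ degenerates;
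* $(H_{11})$, a Lipschitz-type condition on $a$ in its first variable;
* $(H_{str})$, the condition $b(r)=b(s)\Rightarrow\phi(r)=\phi(s)$, which is stronger than (S).

Under (S) alone, [1] proves stability only with respect to $(u_0,f)$.

The proof in [1] first obtains compactness of $\phi_n(u_n)$ from time-translation estimates. It then identifies the diffusion flux, separately on the degeneracy set and, by a truncated Minty argument, on each complementary interval. Finally it invokes uniqueness of entropy process solutions. That last step adapts, largely by reference, the theory of Carrillo [6], Carrillo–Wittbold [7] and Eymard–Gallouët–Herbin–Michel [11]; see also [2].

I know of no other proof of the full theorem. Compensated compactness can replace time-translation estimates [3, 10], but it does not supply the uniqueness step. The stability theorem in [10] has no convection term. For linear diffusion and Lipschitz convection, [4] proves convergence results without a structure condition. The recent comparison theorem for obstacle problems in [14] takes $a=a(\nabla u)$.

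### What is new

The usual doubling of variables, with $w=\phi(u)$, produces the term

$$\frac1\delta\iint_{0<w-\hat w<\delta}\big(a(u,\nabla w)-a(\hat u,\nabla\hat w)\big)\cdot(\nabla w-\nabla\hat w).$$

It has no sign, because $u\ne\hat u$. Hypotheses $(H_2)$, $(H_3)$ and $(H_{11})$ serve to control it.

We disintegrate along the levels of $\phi$ *before* doubling. The two values of the unknown are then equal, and the term is nonnegative. This argument applies directly to the Young measure of $(u_n,\nabla\phi_n(u_n))$, before any strong convergence is known.

Time-translation estimates, neighbourhoods of the degeneracy set, the truncated Minty argument and chain rules for process solutions are therefore unnecessary. Section 4, which includes the boundary, replaces the imported uniqueness theory.

The borrowed ideas are Kruzhkov's doubling [13], DiPerna's measure-valued solutions [9], the Mignot–Bamberger and Alt–Luckhaus chain rule [5], Minty's trick, and Carrillo's splitting into positive and negative parts at the boundary [6]. Recording dissipation level by level is in the spirit of Chen–Perthame [8], where the diffusion is linear in the gradient. Gradient Young measures are used for monotone operators in [12]. Lemma 4(a) is a version of [1, Lemma 3.2]. Everything we need from these sources is proved below.

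Besides basic real analysis, we quote three textbook facts.

1. **Young measures** [15]. A sequence $Y_n$ bounded in $L^1(Q;\mathbb R^d)$ has a subsequence generating a measurable family of probability measures $\nu_z$. This means that $\int_QG(z,Y_n)\,dz\to\int_Q\int G\,d\nu_z\,dz$ for each Carathéodory function $G$ with $G(\cdot,Y_n)$ equi-integrable.
2. **Disintegration.** Let $\lambda$ be the image of a finite Borel measure $\mu$ on $\mathbb R^d$ under a real Borel function. Then $\mu=\int\pi_\ell\,d\lambda(\ell)$, where for $\lambda$-a.e. $\ell$ the probability measure $\pi_\ell$ is carried by the fibre over $\ell$.
3. **Sobolev chain rule.** If $w$ is a Sobolev function, then $\nabla w=0$ a.e. on the preimage of any null set, and $\nabla\Gamma(w)=\Gamma'(w)\nabla w$ for Lipschitz $\Gamma$.

## 2. Bounds and the weak limit

Call $(S,\zeta)$ *admissible* if $S\in C^1(\mathbb R)$ is nondecreasing, $\zeta\in\mathcal T$, and either $S(0)=0$ or $\zeta$ is interior. Put

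$$H_S(r)=S(\phi(r))H(r)-\int_0^rH\,d(S\circ\phi).$$

The time component of $H_S$ is $B_S(r)=\int_0^rS\circ\phi\;db$.

For $\ell\in\phi(\mathbb R)$, let $k_\ell$ be the point of $\phi^{-1}(\ell)$ nearest to $0$. For all but countably many $\ell$, it is the only point of $\phi^{-1}(\ell)$.

**Lemma 1 (chain rule).** *Let $u\in L^\infty(Q)$, $w=\phi(u)\in L^p(0,T;W_0^{1,p})$, $\mathcal A\in L^{p'}(Q)^N$ and $g\in L^1(Q)$. Suppose that $\partial_tb(u)+\operatorname{div}(F(u)-\mathcal A)=g$ in distributions. Then, for admissible $(S,\zeta)$,*

$$\int_Q\big[H_S(u)\cdot D\zeta+S(w)(g\zeta-\mathcal A\cdot\nabla\zeta)\big]=\int_Q\zeta S'(w)\,\mathcal A\cdot\nabla w .$$

*Proof.* The function $v=\zeta S(w)$ is bounded and belongs to $L^p(0,T;W_0^{1,p})$. By density we may test the equation with $v_h(t)=\frac1h\int_t^{t+h}v$, for small $h$ of either sign:

$$\int_Q\frac{b(u(t-h))-b(u(t))}{h}\,v(t)+\int_Q\big[(F(u)-\mathcal A)\cdot\nabla v_h+gv_h\big]=0.$$

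By monotonicity, $(b(s)-b(r))S(\phi(r))\le B_S(s)-B_S(r)$. So the first integral is at most $\int_QB_S(u)\,(\zeta(t+h)-\zeta(t))/h$ if $h>0$, and at least this quantity if $h<0$. Letting $h\to0$ from both sides gives

$$\int_Q\big[B_S(u)\partial_t\zeta+(F(u)-\mathcal A)\cdot\nabla v+gv\big]=0.$$

Finally, $S'(w)F(u)\cdot\nabla w$ is the divergence of $\int_0^wS'(\ell)F(k_\ell)\,d\ell=\int_0^uF\,d(S\circ\phi)$, which has zero trace. Expand $\nabla v$ and integrate this term by parts. ∎

**Lemma 2 (bounds).** *There is $R$ with $|u_n|\le R$ for all $n$, and $w_n=\phi_n(u_n)$ is bounded in $L^p(0,T;W_0^{1,p})$.*

*Proof.* For the first claim it suffices, by symmetry, to bound $u_n$ from above for large $n$. For $k\ge0$, (E) gives

$$\int_Q\big[(b_n(u_n)-b_n(k))^+\tau'+1_{u_n>k}(f_n-\psi_n(u_n))\tau\big]+\tau(0)\int_\Omega(b_n(u_0^n)-b_n(k))^+\ge0.\tag{1}$$

If $b(+\infty)<\infty$, choose $k\ge C_0$ with $\psi(k)>\sup_n\|f_n^+\|_\infty$. Then (1), for all nonincreasing $\tau$, forces $u_n\le k$ for large $n$.

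If $b(+\infty)=\infty$, integrate (1) over $k\ge0$ against $d(q\,b_n(k)^{q-1})$, where $q\ge2$. For $v=b_n(u_n)^+$ and a.e. $t$, using $v^{q-1}\le1+v^q$, we obtain

$$\int_\Omega(1+v^q)(t)\le|\Omega|\,(1+b_n(C_0)^q)+q\int_0^t\|f_n(s)\|_\infty\int_\Omega(1+v^q)(s)\,ds .$$

Gronwall's lemma and $q\to\infty$ give $b_n(u_n)\le e^{C_0}\max\{1,b_n(C_0)\}\le C$. Choose $k$ with $b(k)>C$. Again $u_n\le k$ for large $n$.

For the gradient bound, apply Lemma 1 to $(P_n)$ with $S=\mathrm{id}$ and $\zeta=\tau\uparrow1$, where $\|\tau'\|_{L^1}\le2$. The left side stays bounded uniformly in $n$, and coercivity concludes. ∎

A *generalized solution* is a measure $\mu=dz\otimes\nu_z$, with $\nu_z$ probability measures on $[-R,R]\times\mathbb R^N$ and $\int|\xi|^pd\mu<\infty$, which satisfies (E) and, for all admissible $(S,\zeta)$,

$$\int(S\,\nabla\zeta+S'\zeta\,\xi)\,d\mu=0,\tag{G}$$

$$\int\big[H_S(r)\cdot D\zeta+S\,(g\zeta-A\cdot\nabla\zeta)\big]d\mu\ge\int S'\zeta\,A\cdot\xi\,d\mu.\tag{D}$$

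Here $S$ and $S'$ are evaluated at $\phi(r)$. We write $\langle G\rangle=\int G\,d\nu_z$.

The generalized solutions form a convex set. The definition is also invariant under *reflection*: change the signs of $r,\xi,u_0,f$, and replace each nonlinearity $\gamma(\cdot)$ by $-\gamma(-\,\cdot)$. Reflection exchanges $M^+$ and $M^-$.

**Lemma 3.** *The Young measure generated by any subsequence of $(u_n,\nabla w_n)$ is a generalized solution.*

*Proof.* The measure $dz\otimes\delta_{(u_n,\nabla w_n)}$ satisfies (E), (G) and (D) for $(P_n)$. Indeed, (G) says that $\int_Q\nabla(\zeta S(w_n))=0$, and (D) follows from Lemma 1.

Monotone functions converging pointwise to a continuous limit converge locally uniformly. Hence $H_n,\psi_n,\phi_n$ converge uniformly on $[-R,R]$. So do the corresponding functions $H_S$, as one sees by approximating $H$ by a smooth function and integrating by parts. Moreover, $a_n(u_n,\nabla w_n)-a(u_n,\nabla w_n)$ tends to $0$ in measure and is bounded in $L^{p'}$, so it tends to $0$ in $L^1$.

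Thus in (E), (G) and the left side of (D) we may use the limiting data at a cost $o(1)$, and all integrands are equi-integrable. The only discontinuous factor is $s^\pm(r-k)$. If $\mu\{r=k\}=0$, we pass to the limit by squeezing it between continuous functions. This gives (E) for all but countably many $k$. It then holds for all $k$, since $M^+$ is right-continuous and $M^-$ is left-continuous in $k$.

The integrand on the right of (D) is nonnegative. Insert a continuous compactly supported cutoff in $\xi$, pass to the limit, and let the cutoff increase to $1$. The same argument gives $\int|\xi|^pd\mu<\infty$. ∎

## 3. The entropy inequality on one level

In Sections 3 and 4, $\mu$ is any generalized solution. For $\alpha\in\mathbb R^N$ and $\zeta\in\mathcal T$, put

$$M_\alpha^\pm(k,\zeta)=M^\pm(k,\zeta)+\alpha\cdot\int s^\pm(r-k)\nabla\zeta\,d\mu .$$

This compares $\mu$ with a constant state having value $k$ and diffusion flux $\alpha$.

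**Lemma 4.**

(a) *For every Lebesgue-null Borel set $Z$, we have $\xi=0$ and $A=0$ $\mu$-a.e. on $\{\phi(r)\in Z\}$.*

(b) *There are a null set $Z$ and finite measures $\mu_\ell$, for $\ell\in J:=\phi(\mathbb R)\setminus Z$, such that*

$$1_{\phi(r)\notin Z}\;\mu=\int_J\mu_\ell\,d\ell .$$

*For each $\ell\in J$ we have $\phi^{-1}(\ell)=\{k_\ell\}$, the measure $\mu_\ell$ is carried by $\{r=k_\ell\}$, and $\int|\xi|^pd\mu_\ell<\infty$. Moreover,*

$$M_\alpha^\pm(k_\ell,\zeta)\ge\int\zeta\,(A-\alpha)\cdot\xi\,d\mu_\ell\tag{L}$$

*for all $\alpha\in\mathbb R^N$ and $\zeta\in\mathcal T$, provided that $\zeta$ is interior or $\pm\ell>0$.*

*Proof.* (a) In (D) take $\zeta=\tau\in\mathcal T$ and $S(y)=\int_0^y\sigma$, with $0\le\sigma\in C_c(\mathbb R)$. Since $|B_S|\le\|S\|_\infty|b|$, we get

$$\int\sigma(\phi(r))\,\tau A\cdot\xi\,d\mu\le C_\tau\|\sigma\|_{L^1}.$$

So the image of the measure $\tau A\cdot\xi\,\mu$ under $\phi(r)$ is absolutely continuous. Coercivity gives (a).

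(b) Disintegrate $\mu=\int\pi_\ell\,d\lambda(\ell)$ along $\phi(r)$. Let $Z$ be a null set which carries the singular part of $\lambda$ and contains all values taken more than once by $\phi$. Put $\mu_\ell=\frac{d\lambda}{d\ell}\pi_\ell$. After enlarging $Z$ by a null set, only (L) remains to be proved.

Fix $\alpha$, $\zeta$ and the sign. Let $\sigma\ge0$ be continuous with compact support in the interior of $\phi(\mathbb R)$. If $\zeta$ is not interior, require also that $\sigma$ be supported in $\{\pm\ell>0\}$. Set $S(y)=\int\sigma(\ell)s^\pm(y-\ell)\,d\ell$. Then $(S,\zeta)$ is admissible, $S'=\sigma$, and

$$S(\phi(r))=\int\sigma(\ell)s^\pm(r-k_\ell)\,d\ell,$$

$$H_S(r)=\int\sigma(\ell)s^\pm(r-k_\ell)\big(H(r)-H(k_\ell)\big)d\ell+\int\sigma(\ell)s^\pm(-k_\ell)H(k_\ell)\,d\ell .$$

The last term is a constant vector. If $\zeta$ is interior it contributes nothing to (D), and otherwise it is zero.

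Add $\alpha\cdot$(G) to (D) and use (a). The result is exactly (L) integrated against $\sigma(\ell)\,d\ell$. Since $\sigma$ is arbitrary, (L) holds for a.e. permitted $\ell$.

Both sides of (L) are continuous in $(\alpha,\zeta)\in\mathbb R^N\times C^1(\overline Q)$. Take countable dense sets of pairs, for interior and for general $\zeta$, and add their exceptional levels to $Z$. ∎

## 4. Generalized solutions do not oscillate

Hats denote a second copy of the variables and measures. For $G\in L^1(\mu)$ define

$$\mathcal K[G](z)=\iint1_{r>\hat r}\big(G(z,r,\xi)-G(z,\hat r,\hat\xi)\big)\,d\nu_z\,d\hat\nu_z .$$

The operator $\mathcal K$ is linear and annihilates functions of $z$ alone. For a nondecreasing function $\gamma(r)$,

$$\mathcal K[\gamma]=\tfrac12\iint|\gamma(r)-\gamma(\hat r)|\,d\nu_z\,d\hat\nu_z .$$

Our aim is to show that $\mathcal K[b]=\mathcal K[\psi]=0$. Let $\rho$ be a smooth compactly supported probability density on $\mathbb R^{1+N}$, and put $\rho_\varepsilon=\varepsilon^{-1-N}\rho(\cdot/\varepsilon)$.

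**Lemma 5.** *For $G\in L^1(\mu)$ and $\theta\in C(\overline Q)$,*

$$\lim_{\varepsilon\to0}\iint1_{r>\hat r}(G-\hat G)\,\theta(\hat z)\rho_\varepsilon(\hat z-z)\,d\mu\,d\hat\mu=\int_Q\theta\,\mathcal K[G].$$

*Proof.* The integrals on both sides have the form $\int GW\,d\mu$, with weights $W$ that depend only on $(z,r)$ and satisfy $|W|\le2\|\theta\|_\infty$. We may therefore replace $G$ by its conditional expectation given $(z,r)$. By linearity and density, we may then take $G=\kappa(z)\gamma(r)$ with $\kappa,\gamma$ smooth.

Replacing $\kappa(z)$ by $\kappa(\hat z)$ costs $O(\varepsilon)$. With $h_k(z)=\nu_z\{r>k\}$, the left integral becomes

$$\int_{-R}^R\gamma'(k)\iint_{Q\times Q}h_k(z)\,(1-h_k(\hat z))\,(\kappa\theta)(\hat z)\,\rho_\varepsilon(\hat z-z)\,dz\,d\hat z\,dk .$$

Mollifications converge in $L^1$, so this tends to $\int_{-R}^R\gamma'(k)\int_Qh_k(1-h_k)\kappa\theta\,dz\,dk$. That is the right side. ∎

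By (E), the functionals $M^\pm(0,\cdot)$ on $\mathcal T$ are nonnegative Radon measures $m^\pm$ on $(0,T)\times\overline\Omega$. Integrals over $Q$ below exclude their boundary parts.

**Lemma 6 (doubling).** *Let $\theta\in\mathcal T$.*

(i) *If $\theta$ is interior, then $\int_Q\mathcal K[e_0(\theta)]\ge0$.*

(ii) *In all cases, $\int_Q\mathcal K[1_{\pm r>0}\,e_0(\theta)]\ge-\int_Q\theta\,dm^\pm$.*

*Proof.* Reflection changes the signs of both $e_0$ and $\mathcal K$, so in (ii) it suffices to treat the upper sign. We prove both statements at once, taking $c<-R$ for (i) and $c=0$ for (ii). Put

$$\Phi_c=1_{r>c}(\Phi-H(c)),\qquad g_c=1_{r>c}\,g .$$

By a partition of unity we may assume that the spatial support of $\theta$ is small. Since $\Omega$ is Lipschitz, there is then a closed ball $B$ such that $x+\varepsilon B\subset\Omega$ for all small $\varepsilon$ and all $x\in\overline\Omega$ near that support. Choose $\rho$ supported in $(-1,1)\times B$, and set

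$$\zeta(z,\hat z)=\theta(\hat z)\rho_\varepsilon(\hat z-z).$$

For small $\varepsilon$, both $\zeta(z,\cdot)$ and $\zeta(\cdot,\hat z)$ belong to $\mathcal T$. The first is always interior. The second is interior in case (i).

Since $(D_z+D_{\hat z})\zeta=D\theta(\hat z)\rho_\varepsilon(\hat z-z)$, Lemma 5 shows that

$$I_\varepsilon:=\iint1_{r>\hat r}\big[(\Phi_c-\hat\Phi_c)\cdot(D_z+D_{\hat z})\zeta+(g_c-\hat g_c)\zeta\big]d\mu\,d\hat\mu$$

tends to $\int_Q\mathcal K[1_{r>c}\,e_c(\theta)]$. In both cases this limit is the integral to be estimated.

Write $I_\varepsilon=\int P_1\,d\hat\mu+\int P_2\,d\mu$, where

$$P_1=\int1_{r>\hat r}\big[(\Phi_c-\hat\Phi_c)\cdot D_z\zeta+g_c\zeta\big]d\mu,$$

$$P_2=\int1_{r>\hat r}\big[(\Phi_c-\hat\Phi_c)\cdot D_{\hat z}\zeta-\hat g_c\zeta\big]d\hat\mu .$$

If $\hat r\le c$, then $P_1=M^+(c,\zeta(\cdot,\hat z))\ge0$. If $\hat r>c$, then $P_1=M^+_{\hat A}(\hat r,\zeta(\cdot,\hat z))$.

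If $r\le c$, then $P_2=0$. If $r>c$, then

$$\Phi_c-\hat\Phi_c=\Phi-\hat\Phi+1_{\hat r\le c}(\hat\Phi-H(c)),\qquad-\hat g_c=-\hat g+1_{\hat r\le c}\,\hat g,$$

so (W) gives $P_2=M^-_A(r,\zeta(z,\cdot))-M^+(c,\zeta(z,\cdot))$.

Since $M^+(c,\zeta(z,\cdot))\ge0$, we obtain

$$I_\varepsilon+\int_QM^+(c,\zeta(z,\cdot))\,dz\ \ge\int_{\hat r>c}M^+_{\hat A}(\hat r,\zeta(\cdot,\hat z))\,d\hat\mu+\int_{r>c}M^-_A(r,\zeta(z,\cdot))\,d\mu.\tag{2}$$

Take $Z$ from Lemma 4(b). Where $\phi(\hat r)\in Z$ we have $\hat A=0$, so the first integrand on the right is nonnegative by (E). The same holds for the second integrand where $\phi(r)\in Z$.

Disintegrate the remaining parts of both integrals, add them at each level $\ell$, and apply (L). The right side of (2) is at least

$$\int_{J\cap\{\ell>\phi(c)\}}\left(\iint\zeta\,\big(a(k_\ell,\xi)-a(k_\ell,\hat\xi)\big)\cdot(\xi-\hat\xi)\,d\mu_\ell\,d\hat\mu_\ell\right)d\ell\ \ge\ 0 .$$

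In case (i), the integral on the left of (2) vanishes by (W). In case (ii) it equals $\int_Q\int_Q\zeta(z,\hat z)\,dm^+(\hat z)\,dz$, because $\zeta(z,\cdot)$ is interior. This is at most $\int_Q\theta\,dm^+$. Let $\varepsilon\to0$. ∎

**Proposition 7.** *For a.e. $z$, the functions $b(r)$ and $\psi(r)$ are $\nu_z$-a.e. constant.*

*Proof.* Put $K(\theta)=\int_Q\mathcal K[e_0(\theta)]$ and $m=m^++m^-+|f|\,dz$. On $\{r=0\}$ we have $e_0(\theta)=f\theta$, by Lemma 4(a). Splitting according to the sign of $r$, Lemma 6(ii) gives $K(\theta)\ge-\int_Q\theta\,dm$.

Take $\tau\in\mathcal T$ and $\omega_j\in C_c^\infty(\Omega)$ with $0\le\omega_j\uparrow1$. By Lemma 6(i) and dominated convergence,

$$K(\tau)=K(\tau\omega_j)+K(\tau(1-\omega_j))\ge-\int_Q\tau(1-\omega_j)\,dm\longrightarrow0 .$$

That is, $\int_Q\tau'\,\mathcal K[b]\ge\int_Q\tau\,\mathcal K[\psi]$. By approximation we may use $\tau_h=\min\{t/h,\,(T-t)/(T-h)\}$, which gives

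$$\frac1{T-h}\int_h^T\!\!\int_\Omega\mathcal K[b]+\int_Q\tau_h\,\mathcal K[\psi]\le\frac1h\int_0^h\!\!\int_\Omega\mathcal K[b].\tag{3}$$

It remains to show that the right side tends to $0$ as $h\to0$. Let $k\in\mathbb R$ and $0\le\omega\in C_c^\infty(\Omega)$. Add the two inequalities (E) for $\zeta=(1-t/h)^+\omega(x)$, again allowed by approximation. Since $\mathcal K[b]\le\langle|b(r)-b(k)|\rangle$, we get

$$\limsup_{h\to0}\frac1h\int_0^h\!\!\int_\Omega\omega\,\mathcal K[b]\le\int_\Omega\omega\,|b(u_0)-b(k)| .$$

As $\mathcal K[b]$ is bounded, this extends by $L^1$ approximation to indicator functions $\omega$. Given $\delta>0$, partition $\Omega$ into finitely many measurable sets, on each of which $|b(u_0)-b(k)|\le\delta$ for some $k$. Summing shows that the right side of (3) has upper limit at most $\delta|\Omega|$. Hence $\mathcal K[b]=\mathcal K[\psi]=0$. ∎

## 5. Proof of the theorem

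By Lemma 2, $(u_n)$ is bounded. Let a subsequence converge weakly-$*$ to $u$. By Lemma 3, a further subsequence generates a generalized solution $\mu$, and $u=\langle r\rangle$. Put $w=\phi(u)$.

**Step 1: strong convergence.** Call the level sets of $b+\psi$ *cells*. By (B) they are compact intervals, possibly points. By monotonicity and (S), the functions $b,\psi,\phi$ are constant on each cell. Hence so are $H$ and $H_S$.

By Proposition 7, $r$ lies $\nu_z$-a.e. in a single cell. That cell contains the mean $u(z)$. So for $\gamma=b,\psi,\phi$, along the subsequence,

$$\int_Q|\gamma_n(u_n)-\gamma(u)|\longrightarrow\int|\gamma(r)-\gamma(u(z))|\,d\mu=0 .$$

By Lemma 2 it follows that $w\in L^p(0,T;W_0^{1,p})$ and $\nabla w=\langle\xi\rangle$.

If another subsequence generates $\tilde\mu$, apply Proposition 7 to the generalized solution $\frac12(\mu+\tilde\mu)$. It shows that $\mu$ and $\tilde\mu$ select the same cell at a.e. $z$. Thus the three limits do not depend on the subsequence, and the whole sequences converge.

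**Step 2: the diffusion flux.** At $\mu$-a.e. point with $r\ne u(z)$, the value $\phi(r)$ is one of the countably many that $\phi$ takes more than once. There $\xi=0$, by Lemma 4(a). Hence $A=a(u,\xi)$ $\mu$-a.e.

By (W), Lemma 1 applies to $u$ with $\mathcal A=\langle A\rangle$. Compare its identity with (D), for $S=\mathrm{id}$ and $\zeta=\tau\in\mathcal T$. The left sides coincide, so

$$\int_Q\tau\langle A\cdot\xi\rangle\le\int_Q\tau\langle A\rangle\cdot\nabla w .$$

Therefore, for every $\eta\in L^p(Q)^N$,

$$0\le\int_Q\tau\big\langle(A-a(u,\eta))\cdot(\xi-\eta)\big\rangle\le\int_Q\tau\,\big(\langle A\rangle-a(u,\eta)\big)\cdot(\nabla w-\eta).$$

Take $\eta=\nabla w-\delta\eta_0$ with $\eta_0\in L^p(Q)^N$ arbitrary, divide by $\delta$, and let $\delta\downarrow0$. This gives $\langle A\rangle=a(u,\nabla w)$.

**Step 3: the entropy inequalities for $u$.** By reflection it suffices to treat the upper sign. Let $M_u^+$ be the functional associated with $dz\otimes\delta_{(u,\nabla w)}$. Fix $k$, let $[k_-,k_+]$ be its cell, and put

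$$L=M^+(k_+,\cdot),\qquad U=\{k_-\le u\le k_+\},\qquad V=\{k<u\le k_+\}\subset U .$$

By (E), $L$ is a nonnegative Radon measure on $[0,T)\times\Omega$, and on $[0,T)\times\overline\Omega$ if $k\ge0$.

By Steps 1 and 2, $\langle e_k(\zeta)\rangle$ is the value of $e_k(\zeta)$ at $(r,\xi)=(u,\nabla w)$. On $U$ it equals $g\zeta$, with $g=f-\psi(u)$, because there $H(u)=H(k)$ and $\nabla w=0$. Also $1_{r>k_+}=1_{u>k_+}$ and $1_{r\ge k_-}=1_{u\ge k_-}$ $\mu$-a.e. Consequently

$$M_u^+(k,\cdot)=L+1_V\,g\,dz,\qquad \lim_{j\uparrow k_-}M^+(j,\cdot)=L+1_U\,g\,dz .$$

The second measure is nonnegative on $Q$, by (E). The measure $M_u^+(k,\cdot)$ agrees with it on $V$, and with $L$ outside $V$, so it is nonnegative. Thus $u$ is an entropy solution of (P). ∎

**Remark.** Applying the theorem to a sequence alternating between two entropy solutions of (P) shows that $b(u)$, $\psi(u)$ and $\phi(u)$ are unique under (A1)–(A3), (B) and (S). The order comparison and existence statements of [1] are separate results, which are neither used nor reproved here.
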